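# Minimal Dissipation for a Given Fluctuation-Response Violation in Driven Quantum Langevin Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much dissipation is needed to violate the fluctuation-dissipation relation in driven quantum Langevin systems. The quantum Harada-Sasa equality involves the violation at all frequencies, and its integrand has no definite sign. We derive a finite-time, mode-resolved form of this equality. From it we prove that the total entropy production is bounded below by the integral, over any frequency band, of an explicit nonnegative function of the violation. The bound holds for arbitrary coupling strength, memory, nonlinearity and driving, and with unobserved reservoirs of any kind. An explicit family of systems shows that it is optimal for every band and every continuous violation spectrum on that band. For a single reservoir we also obtain a nonlinear sum rule that every violation spectrum must obey.

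## Introduction

Dissipation in a small system is rarely measured directly, and much effort has gone into inferring it from fluctuations. A natural indicator is the breakdown of the fluctuation-dissipation relation (FDR) [1]. Harada and Sasa found that, in classical Langevin dynamics, the frequency integral of the FDR violation gives the heat current [2]. Deutsch and Narayan included memory [3], and Saito derived the quantum equality [4]

$$
I=\gamma'(0)v_s^2+\frac1\pi\int_0^\infty d\omega\,\gamma'(\omega)\Big[C(\omega)-\hbar\omega\coth\frac{\beta\hbar\omega}{2}\,\chi'(\omega)\Big].\tag{1}
$$

Here $I$ is the heat current into a reservoir at inverse temperature $\beta=1/k_{\rm B}T$, $v_s$ is the mean velocity, and $C$ is the symmetrized velocity spectrum. The functions $\gamma'$ and $\chi'$ are the real parts of the Fourier transformed friction kernel and velocity response. The classical equality has been applied to a molecular motor [5], extended to field theories [6], and embedded in a general frequency-domain theory [7].

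Two limitations remain. First, Eq. (1) needs all frequencies, and much of the integral can lie above the experimental bandwidth [8]. Since the integrand may change sign, a truncated integral is not even a bound. Second, $I$ is the heat given to one reservoir, while other reservoirs may absorb or supply heat unobserved.

Inequalities can avoid these difficulties. Cugliandolo, Dean and Kurchan bounded the FDR violation by entropy production in the time domain [9]. Gu recently obtained spectral bounds for finite Markov jump processes, with prefactors that depend on the kinetics of the model [10]. Related bounds constrain power spectra and finite-frequency responses [11]. All of these concern classical Markov dynamics. The finite-frequency fluctuation-response inequalities of Dechant [12] and, for quantum systems, of Gu and Liu [13] do not involve dissipation. Their connection with the Harada-Sasa equality was posed as an open question in Ref. [12].

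In this paper, we derive a lower bound on the total entropy production, Eq. (23), that uses only the quantities in Eq. (1), measured on an arbitrary band. We then show that no larger continuous functional of the violation on that band is a valid bound. In the setting of Ref. [4] we obtain in addition the sum rule (25) and the stronger bound (26). Equation (1) is recovered along the way.

Several ingredients are known. We use the input-output picture [14], and the fact that reservoir occupations can be computed from system correlations [15]. The relative-entropy form of the second law is that of Ref. [16]. Ptaszyński and Esposito split it into contributions of individual reservoir eigenmodes and of their correlations [17]. The former are typically negligible for a large reservoir, so we work with wave packets, whose contribution grows in proportion to time. The separation of the coherent part of the output follows Schrauwen *et al.* [18]. At weak coupling, heat and the entropy of emitted light were recently related in Ref. [19].

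## Quantum Langevin Model

The Hamiltonian is

$$
\mathcal H(t)=\mathcal H_S(t)+\mathcal H_X+\sum_\alpha\big[\mathcal H_\alpha+\mathcal H_{S\alpha}(t)\big],\qquad
\mathcal H_X=\sum_\ell\Big[\frac{p_\ell^2}{2m_\ell}+\frac{m_\ell\omega_\ell^2}{2}\Big(x_\ell-\frac{\lambda_\ell X}{m_\ell\omega_\ell^2}\Big)^2\Big].\tag{2}
$$

The system Hamiltonian $\mathcal H_S(t)$ is arbitrary. The observed variable $X$ is any Hermitian system operator, and it couples to the oscillator reservoir $R$. The index $\alpha$ labels hidden reservoirs, which need not be harmonic and may couple to the system in any way. Reference [4] treats a single particle without hidden reservoirs, and Eq. (1) is the case $X=x$.

At $t=0$ the state is a product of an arbitrary system state and the Gibbs states $\rho_R$ and $\rho_\alpha$, at inverse temperatures $\beta$ and $\beta_\alpha$. We write $n(\omega)=1/(e^{\beta\hbar\omega}-1)$ and $n_\ell=n(\omega_\ell)$.

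Let $a_\ell$ be the annihilation operators of $R$, and let $\kappa_\ell=\lambda_\ell/(2\hbar m_\ell\omega_\ell^3)^{1/2}$. Apart from the zero-point energy,

$$
\mathcal H_X=\sum_\ell\hbar\omega_\ell c_\ell^\dagger c_\ell,\qquad c_\ell=a_\ell-\kappa_\ell X,\qquad \sum_\ell\kappa_\ell^2\,\delta(\omega-\omega_\ell)=\frac{\gamma'(\omega)}{\pi\hbar\omega}.\tag{3}
$$

The $c_\ell$ obey canonical commutation relations. The Heisenberg equation $\dot a_\ell=-i\omega_\ell c_\ell$ gives

$$
e^{i\omega_\ell t}a_\ell(t)=a_\ell+i\omega_\ell\kappa_\ell\int_0^tdu\,e^{i\omega_\ell u}X(u).\tag{4}
$$

Inserting this into the equation for the system yields the quantum Langevin equation.

As usual for this model, we calculate with finite reservoirs, pass to the continuum at a fixed final time $\tau$, and finally let $\tau\to\infty$. The averages that appear are assumed to be finite and to converge in the continuum limit. We take $\gamma'$ bounded and continuous, with $\int_0^\infty(1+\omega)\gamma'd\omega<\infty$.

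The heat given to $R$, its rate, and the entropy production rate in units of $k_{\rm B}$ are

$$
Q=\sum_\ell\hbar\omega_\ell\big[\langle c_\ell^\dagger c_\ell(\tau)\rangle-n_\ell\big],\qquad I=\lim_{\tau\to\infty}\frac Q\tau,\qquad \sigma=\beta I+\lim_{\tau\to\infty}\frac1\tau\sum_\alpha\beta_\alpha Q_\alpha,\tag{5}
$$

where $Q_\alpha$ is the change of $\langle\mathcal H_\alpha\rangle$. For the model of Ref. [4], $dQ/d\tau$ is the average of the current operator used there. When all temperatures are equal, $k_{\rm B}T\sigma$ is the total rate of energy dissipation.

## Response Function and Outgoing Quanta

Write $\delta O=O-\langle O\rangle$. The velocity correlation and the response of $\dot X$ to a force conjugate to $X$ are

$$
C(t,u)=\tfrac12\langle\{\delta\dot X(t),\delta\dot X(u)\}\rangle,\qquad \chi(t,u)=\frac i\hbar\Theta(t-u)\langle[\dot X(t),X(u)]\rangle.\tag{6}
$$

By a steady state we mean that the following two conditions hold.

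(i) The limits in Eq. (5) exist, and the von Neumann entropy of the system satisfies $S(\rho_S(\tau))=o(\tau)$.

(ii) There is an integrable function $h$ with $|C(t,u)|,|\chi(t,u)|\le h(t-u)$. The time average $\bar C(t)=\lim\tau^{-1}\int_0^\tau du\,C(u+t,u)$ exists, and so does the analogous $\bar\chi(t)$.

The entropy condition holds for finitely many levels. It also holds for finitely many particles whose position and momentum variances grow at most polynomially, so drift and diffusion are allowed. We define $C(\omega)=\int dt\,e^{i\omega t}\bar C(t)$, and similarly $\chi(\omega)$, whose real part is $\chi'(\omega)$. Both transforms are continuous.

We need two elementary facts. The initial state obeys $\rho\,a_\ell^\dagger=e^{-\beta\hbar\omega_\ell}a_\ell^\dagger\rho$. Hence, for any operator $Y$,

$$
\langle a_\ell^\dagger Y\rangle=n_\ell\langle[Y,a_\ell^\dagger]\rangle,\qquad\langle Ya_\ell^\dagger\rangle=(n_\ell+1)\langle[Y,a_\ell^\dagger]\rangle.\tag{7}
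$$

Next, $\dot X$ contains no operator of $R$, because $[\mathcal H_X,X]=0$. Thus $[\dot X(t),a_\ell^\dagger(t)]=0$, and the adjoint of Eq. (4) gives

$$
\langle[\dot X(t),a_\ell^\dagger]\rangle=\hbar\omega_\ell\kappa_\ell\int_0^tdu\,\chi(t,u)\,e^{-i\omega_\ell u}.\tag{8}
$$

Define the outgoing modes $b_\ell=e^{i\omega_\ell\tau}\delta c_\ell(\tau)$. For a normalized vector $f$, put $a_f=\sum_\ell f_\ell^*a_\ell$ and $b_f=\sum_\ell f_\ell^*b_\ell$. Integrating Eq. (4) by parts, we find

$$
b_f=a_f-Y_f,\qquad Y_f=F^*(0)\,\delta X(0)+\int_0^\tau dt\,F^*(t)\,\delta\dot X(t).\tag{9}
$$

The function $F$ and its thermally weighted partner $F_T$ are

$$
F(t)=\sum_\ell\kappa_\ell f_\ell e^{-i\omega_\ell t},\qquad F_T(t)=\sum_\ell\hbar\omega_\ell(2n_\ell+1)\kappa_\ell f_\ell e^{-i\omega_\ell t}.\tag{10}
$$

Since $[b_f,b_f^\dagger]=[a_f,a_f^\dagger]$, the change of occupation may be computed with symmetrized products. It equals $\frac12\langle\{Y_f^\dagger,Y_f\}\rangle-{\rm Re}\langle\{a_f^\dagger,Y_f\}\rangle$. Equations (7) and (8) evaluate the second term, and we obtain

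$$
\langle b_f^\dagger b_f\rangle-\langle a_f^\dagger a_f\rangle={\rm Re}\int_0^\tau\!\!\int_0^\tau dt\,du\,F^*(t)\big[C(t,u)F(u)-\chi(t,u)F_T(u)\big]+\epsilon_f.\tag{11}
$$

Here $\epsilon_f$ collects the terms of $\frac12\langle\{Y_f^\dagger,Y_f\}\rangle$ that contain $\delta X(0)$. With $\Delta^2=\langle\delta X(0)^2\rangle$, the Cauchy-Schwarz and Young inequalities give

$$
|\epsilon_f|\le\Delta^2|F(0)|^2+2\Delta|F(0)|\Big(\|h\|_1\int_0^\tau dt\,|F(t)|^2\Big)^{1/2}.\tag{12}
$$

Equation (11) is exact for every mode and every finite time. It requires no perturbation expansion and no special initial state of the system. Its long-time limits are expressed through

$$
\nu(\omega)=n(\omega)+\frac{2\gamma'(\omega)}{\hbar\omega}\Big[C(\omega)-\hbar\omega\coth\frac{\beta\hbar\omega}2\,\chi'(\omega)\Big].\tag{13}
$$

First let $f$ select one oscillator, multiply Eq. (11) by $\hbar\omega_\ell$, and sum over $\ell$. The left side becomes $Q-Q_m$, where $Q_m=\sum_\ell\hbar\omega_\ell|\langle c_\ell(\tau)\rangle|^2$. The terms $\epsilon_f$ add up to $O(\sqrt\tau)$. Dividing by $\tau$ and using dominated convergence, we get

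$$
I=I_m+\int_0^\infty\frac{d\omega}{2\pi}\,\hbar\omega\,[\nu(\omega)-n(\omega)],\qquad I_m=\lim_{\tau\to\infty}\frac{Q_m}{\tau}\ge0.\tag{14}
$$

The term $I_m$ is the friction loss of the mean motion, since

$$
Q_m=\frac1\pi\int_0^\infty d\omega\,\gamma'(\omega)\Big|\langle X(0)\rangle+\int_0^\tau dt\,e^{i\omega t}\langle\dot X(t)\rangle\Big|^2.
$$

If $\langle\dot X(t)\rangle$ approaches $\sum_qv_qe^{-iq\Omega t}$ with $v_0=v_s$, then $I_m=\sum_q\gamma'(|q|\Omega)|v_q|^2$. Equation (14) is therefore Eq. (1), in which the terms with $q\ne0$ appear as delta peaks of $C$.

Next we apply Eq. (11) to wave packets, as in the theory of mesoscopic noise [20]. The continuum dynamics depends on the couplings only through $\gamma'$, so we may take equally spaced $\omega_\ell$ and $\kappa_\ell\ge0$. Let $A$ be a frequency bin of width $w$, away from zero, that contains $N$ oscillators. The packet centered at time $s$ has $f_\ell=N^{-1/2}e^{i\omega_\ell s}$ in $A$ and $f_\ell=0$ elsewhere. We denote its operators by $a_{A,s}$ and $b_{A,s}$. As $N\to\infty$, $F(t)$ tends to $\Phi(t-s)$, where

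$$
\Phi(t)=\frac1{\sqrt w}\int_Ad\omega\,\sqrt{\frac{\gamma'(\omega)}{\pi\hbar\omega}}\;e^{-i\omega t}.\tag{15}
$$

Likewise $F_T(t)$ tends to $\Phi_T(t-s)$, which has the additional factor $\hbar\omega(2n+1)$ under the integral. Both functions are square integrable.

Average Eq. (11) over $s\in[0,\tau]$. By Eq. (12), the average of $\epsilon_f$ is $O(\tau^{-1/2})$. In the double integral, shift $t$ and $u$ by $s$ and perform the average first. By condition (ii), the averaged kernels tend to $\bar C(t-u)$ and $\bar\chi(t-u)$. The integrand is dominated by $|\Phi(t)|\,h(t-u)\,(|\Phi(u)|+|\Phi_T(u)|)$, which is integrable by Young's inequality. Parseval's formula then gives

$$
\lim_{\tau\to\infty}\frac1\tau\int_0^\tau ds\,\langle b_{A,s}^\dagger b_{A,s}\rangle=\frac1w\int_Ad\omega\,\nu(\omega).\tag{16}
$$

Thus $\nu(\omega)$, defined by the measured FDR violation, is the occupation of the packets that leave the system at frequency $\omega$. In particular, $\nu\ge0$.

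## Entropy Production and the Violation of the FDR

We first need a second law for the modes $b_\ell$. Ordinary subadditivity does not provide it, because these modes depend on $X$.

In the Schrödinger picture at time $\tau$ we have $b_\ell=W^\dagger a_\ell W$. The unitary $W$ rotates the phases of the oscillators and displaces them by amounts that depend only on $X$. Let $\rho_{SR}$ be the joint state of the system and $R$ at time $\tau$. The state of the outgoing modes is $\rho_b={\rm Tr}_S[W\rho_{SR}W^\dagger]$. For each value of $X$, $W$ is a unitary on $R$, so ${\rm Tr}_R[W^\dagger\rho_bW]$ is the identity on the system.

Following an argument of Frank and Lieb [21], we combine two standard inequalities. They are the Gibbs inequality $S(\rho)\le{\rm Tr}\,\rho\Lambda+\ln{\rm Tr}\,e^{-\Lambda}$, and the Golden-Thompson inequality ${\rm Tr}\,e^{-\Lambda_1-\Lambda_2}\le{\rm Tr}\,e^{-\Lambda_1}e^{-\Lambda_2}$ for operators bounded below [22]. Take $\Lambda=\Lambda_1+\Lambda_2$ with $\Lambda_1=-\ln\rho_S(\tau)$ and $\Lambda_2=-W^\dagger(\ln\rho_b)W$. States with zero eigenvalues are treated as limits of faithful ones. Then ${\rm Tr}\,e^{-\Lambda}\le{\rm Tr}[\rho_S(\tau)W^\dagger\rho_bW]=1$, and therefore

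$$
S(\rho_{SR})\le S(\rho_S(\tau))+S(\rho_b).\tag{17}
$$

The total entropy is conserved, and initially it is additive. Subadditivity and Eq. (17) give

$$
S(\rho_R)-S(\rho_b)\le\Delta S_S+\sum_\alpha\Delta S_\alpha,
$$

where $\Delta S$ denotes the entropy change of a subsystem. Each hidden reservoir starts in a Gibbs state, so $\Delta S_\alpha\le\beta_\alpha Q_\alpha$. The relative entropy of the outgoing state is $D(\rho_b\|\rho_R)=\beta(Q-Q_m)+S(\rho_R)-S(\rho_b)$. Hence

$$
\Delta S_S+\beta(Q-Q_m)+\sum_\alpha\beta_\alpha Q_\alpha\ge D(\rho_b\|\rho_R).\tag{18}
$$

We estimate the right side by counting quanta in packets. Divide a compact interval $B\subset(0,\infty)$ into bins $A$ of width $w$, and take $\tau=2\pi L/w$ with integer $L$. Fix $s\in[0,2\pi/w)$. The packets centered at $s_j=s+2\pi j/w$, with $j=0,\dots,L-1$, are orthonormal once $N\ge L$. Define

$$
\mathcal N=\sum_A\theta_A\sum_{j}a_{A,s_j}^\dagger a_{A,s_j},
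$$

with real numbers $\theta_A$ smaller than the minimum of $\beta\hbar\omega$ on $A$. Relative entropy cannot increase under a measurement [23]. Measuring $\mathcal N$ and applying Jensen's inequality, we have

$$
D(\rho_b\|\rho_R)\ge\sum_A\theta_A\sum_j\langle b_{A,s_j}^\dagger b_{A,s_j}\rangle-\ln{\rm Tr}\,\rho_Re^{\mathcal N}.\tag{19}
$$

Different bins are independent in $\rho_R$. Within one bin, a unitary mixing of the $L$ packets makes them independent thermal modes and leaves their total number unchanged. Their mean occupations are the eigenvalues of a compression of the matrix ${\rm diag}(n_\ell)$, so they lie in the range of $n(\omega)$ on $A$. A thermal mode of mean occupation $y$ has the generating function $[1-(e^\theta-1)y]^{-1}$. It follows that

$$
-\ln{\rm Tr}\,\rho_Re^{\mathcal N}\ge L\sum_A\min_{\omega\in A}\ln\big[1-(e^{\theta_A}-1)n(\omega)\big].\tag{20}
$$

Combine Eqs. (18)–(20), take the continuum limit, and average over $s$. This replaces $\sum_j$ by $(w/2\pi)\int_0^\tau ds$. Divide by $\tau$ and let $L\to\infty$, using condition (i) and Eq. (16). Finally let $w\to0$, with $\theta_A$ sampled from a continuous function $\theta(\omega)<\beta\hbar\omega$. The Riemann sums converge, and

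$$
\sigma-\beta I_m\ge\int_B\frac{d\omega}{2\pi}\Big\{\theta\nu+\ln\big[1-(e^\theta-1)n\big]\Big\}.\tag{21}
$$

The integrand is largest for $e^\theta=\nu(1+n)/[n(1+\nu)]$, which is an admissible choice. If $\nu$ has zeros, we use $\nu+\varepsilon$ in this choice and let $\varepsilon\to0$. The maximum equals $d(\nu\|n)$, where

$$
d(y\|z)=y\ln\frac yz-(1+y)\ln\frac{1+y}{1+z}=g'(z)(y-z)-g(y)+g(z).\tag{22}
$$

Here $g(y)=(1+y)\ln(1+y)-y\ln y$ is the entropy of a thermal mode, and $g'(n)=\beta\hbar\omega$. Since $g$ is strictly concave, $d\ge0$, with equality only for $y=z$. We may therefore enlarge $B$ to $(0,\infty)$ by monotone convergence, and then discard any part of the integral. This proves our main result. *In every steady state of the model (2), and for every measurable set $B$ of positive frequencies,*

$$
\boxed{\;\sigma\;\ge\;\beta I_m+\int_B\frac{d\omega}{2\pi}\Big[\nu\ln\frac\nu n-(1+\nu)\ln\frac{1+\nu}{1+n}\Big]\;}\tag{23}
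$$

*with $\nu$ given by Eq. (13).*

Violations of either sign increase the right side, and widening the band can only improve it. Nothing about $\mathcal H_S$ or the hidden reservoirs needs to be known. Moreover, $\sigma=\beta I_m$ forces the Callen-Welton FDR at every frequency where $\gamma'>0$, whereas Eq. (1) constrains only an integral. For $\hbar\to0$ the bound takes the form

$$
\sigma\ge\beta I_m+\int_B\frac{d\omega}{2\pi}\big[\zeta-\ln(1+\zeta)\big],\qquad\zeta(\omega)=2\beta\gamma'(\omega)\big[C(\omega)-2k_{\rm B}T\chi'(\omega)\big].\tag{24}
$$

Now suppose that there are no hidden reservoirs, as in Ref. [4], so that $\sigma=\beta I$. Inserting Eq. (14) into Eq. (23) with $B=(0,\infty)$, we obtain the sum rule

$$
\int_0^\infty d\omega\,\big[g(\nu(\omega))-g(n(\omega))\big]\ge0.\tag{25}
$$

Its classical form is $\int_0^\infty d\omega\ln(1+\zeta)\ge0$. It contains no heat, so it can be tested from correlation and response data once $\gamma'$ and $T$ are known. By strict concavity, it is stronger than the nonnegativity of the integral in Eq. (14).

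The sum rule also improves the band-limited bound. Let $n_*$ be the Bose function at any temperature $T_*>0$. From Eq. (22),

$$
\hbar\omega(\nu-n)=k_{\rm B}T_*\big[g(\nu)-g(n)+d(\nu\|n_*)-d(n\|n_*)\big].
$$

We integrate this identity, use Eq. (25), and drop $d(\nu\|n_*)$ outside $B$. The last term is evaluated with the single-channel fluxes [24], $\int_0^\infty\hbar\omega n\,d\omega/2\pi=\pi(k_{\rm B}T)^2/12\hbar$ and $\int_0^\infty g(n)\,d\omega/2\pi=\pi k_{\rm B}T/6\hbar$. The result is

$$
I\ge I_m+\sup_{T_*>0}\Big[k_{\rm B}T_*\int_B\frac{d\omega}{2\pi}\,d(\nu\|n_*)-\frac{\pi k_{\rm B}^2(T-T_*)^2}{12\hbar}\Big].\tag{26}
$$

The choice $T_*=T$ returns Eq. (23). At that point the derivative of the bracket with respect to $k_{\rm B}T_*$ is $-\int_B[g(\nu)-g(n)]d\omega/2\pi$, so Eq. (26) is strictly stronger whenever this integral is nonzero. The mechanism resembles the heat-capacity correction to Landauer's principle [25].

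## Optimality of the Bound

We now construct systems that approach equality in Eq. (23). A circulator passes the incoming quanta along a chain of hidden reservoirs whose occupations change in small steps. Such staircases are a standard way to approach reversibility [26]. All reservoirs will have the same temperature $T$.

Let $\mu(\omega)>0$ be a smooth target occupation that equals $n(\omega)$ outside a compact subset of $(0,\infty)$. Put $n_i=n+(i/K)(\mu-n)$ for $i=0,\dots,K$. The system has coordinates $x_0=X,x_1,\dots,x_K$ and the Hamiltonian

$$
\mathcal H_S=\sum_{i=0}^K\Big[\frac1{2m}\Big(p_i+\frac12\sum_jM_{ij}x_j\Big)^2+\frac k2x_i^2\Big].\tag{27}
$$

The real antisymmetric matrix $M$ produces the Lorentz force $\sum_jM_{ij}\dot x_j$. The initial state of the system is Gaussian.

Each $x_i$ with $i\ge1$ has its own hidden reservoir. Oscillator $\ell$ of this reservoir has the frequency $\Omega_{i\ell}=g'(n_i(\omega_\ell))/\beta\hbar$, so its occupation at temperature $T$ is $n_i(\omega_\ell)$. The driving enters through the coupling

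$$
\mathcal H_{Si}(t)=\sum_\ell\hbar\omega_\ell\Big[\kappa_\ell^2x_i^2-\kappa_\ell x_i\big(\tilde a_{i\ell}+\tilde a_{i\ell}^\dagger\big)\Big],\qquad\tilde a_{i\ell}=a_{i\ell}\,e^{i(\Omega_{i\ell}-\omega_\ell)t}.\tag{28}
$$

The operators $\tilde a_{i\ell}$ obey Eq. (4) with $X$ replaced by $x_i$. Every coordinate therefore feels the same friction kernel, and an independent noise with symmetrized spectrum $\gamma'\hbar\omega(2n_i+1)$.

We take Ohmic friction of arbitrary strength $\gamma_0$, with the kernel $\gamma(t)=\frac12\gamma_0\omega_c(1+\omega_ct)e^{-\omega_ct}$. Its transform $\gamma(\omega)=\int_0^\infty dt\,e^{i\omega t}\gamma(t)$ is rational, and $\gamma'(\omega)=\gamma_0/(1+\omega^2/\omega_c^2)^2$. The Langevin equations are linear, with the velocity response matrix

$$
\hat\chi(\omega)=\big[\gamma(\omega)-im\omega+ik/\omega-M\big]^{-1}.\tag{29}
$$

The Hermitian part of $\hat\chi^{-1}$ is positive for ${\rm Im}\,\omega\ge0$, $\omega\neq0$, and the static position response is $1/k$. All poles thus lie in the lower half plane, so responses and transients decay exponentially. The noise correlations are integrable, because their spectra are smooth and decay as $|\omega|^{-3}$. Condition (ii) follows, and the variances and the entropy of the system stay bounded.

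The stationary velocity spectrum of $x_i$ is $\gamma'\hbar\omega\sum_j|\hat\chi_{ij}|^2(2n_j+1)$. The identity $\hat\chi+\hat\chi^\dagger=2\gamma'\hat\chi\hat\chi^\dagger$ gives ${\rm Re}\,\hat\chi_{ii}=\gamma'\sum_j|\hat\chi_{ij}|^2$. Equation (11) applies to each reservoir, with $n$ replaced by $n_i$. A quantum added to reservoir $i$ contributes $\beta\hbar\Omega_{i\ell}=g'(n_i)$ to $\beta Q_i$. Since the coordinates are confined, counting bare rather than displaced quanta changes $Q_i$ only by a bounded coupling energy. The rates in Eq. (5) therefore exist, $I_m=0$, and

$$
\nu_i=n_i+4\gamma'^2\sum_j|\hat\chi_{ij}|^2(n_j-n_i),\qquad\sigma=\sum_{i=0}^K\int_0^\infty\frac{d\omega}{2\pi}\,g'(n_i)(\nu_i-n_i).\tag{30}
$$

Here $\nu_0=\nu$ is the observed function (13). The integrands vanish wherever $\mu=n$.

Let $P$ be the orthogonal matrix whose nonzero elements are $P_{i,i-1}=1$ for $1\le i\le K$, and $P_{0K}=-1$. Since $P^{K+1}=-1$, the matrix $P-1$ is invertible. We choose

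$$
M=\gamma_0(P+1)(P-1)^{-1}.
$$

This matrix is antisymmetric, and $2\gamma_0(\gamma_0-M)^{-1}=1-P$.

Now let $\omega_c\to\infty$ and $m,k\to0$. Then $2\gamma'\hat\chi\to1-P$ uniformly on the support of $\mu-n$. Equation (30) gives $\nu_i\to n_{i-1}$ for $i\ge1$, and $\nu\to n_K=\mu$, all uniformly. When $\sigma$ is rewritten with Eq. (22), the differences of $g$ cancel around the cycle. We obtain

$$
\sigma\to\int_0^\infty\frac{d\omega}{2\pi}\Big[d(\mu\|n)+\sum_{i=1}^Kd(n_{i-1}\|n_i)\Big]=\int_0^\infty\frac{d\omega}{2\pi}\,d(\mu\|n)+O(K^{-1}),\tag{31}
$$

because each term of the sum is uniformly $O(K^{-2})$.

Any continuous target $\mu\ge0$ on a compact interval $B\subset(0,\infty)$ can be approximated uniformly by a smooth positive one. The approximation can be joined to $n$ in margins so narrow that they contribute arbitrarily little to Eq. (31). Hence, *for every such $B$ and $\mu$ and every $\varepsilon>0$, there is an isothermal driven system with*

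$$
\sup_B|\nu-\mu|<\varepsilon,\qquad\sigma<\beta I_m+\int_B\frac{d\omega}{2\pi}\,d(\mu\|n)+\varepsilon.\tag{32}
$$

The value of $I_m$ can also be prescribed. Periodic external forces leave $C$ and $\chi$ unchanged in a linear system. They can be chosen so that $x_0$ oscillates while the other coordinates are at rest on average, which adds exactly $\beta I_m$ to $\sigma$.

Equations (23) and (32) together identify the minimal entropy production needed for a given FDR violation on a band. Any lower bound on $\sigma-\beta I_m$ that holds for the model (2) at given $T$, and depends continuously on $\nu|_B$ in the uniform norm, is no larger than ours.

The same systems show how badly a truncated Harada-Sasa integral can mislead. For $\mu=(1+\eta)n$ on $B$, that integral is of order $\eta$, while the total dissipation can be of order $\eta^2$.

## Concluding Remarks

The FDR violation at each frequency gives the occupation of the quanta leaving the system. The quantum Harada-Sasa equality is the energy balance of these quanta. Their entropy balance gives the bound (23) and the sum rule (25).

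This picture also connects dissipation with the fluctuation-response inequality. Let $G(\omega)=|1-2\gamma'(\omega)\chi(\omega)|^2$. By Eqs. (7) and (8) and the averaging that led to Eq. (16), the averages of $\langle a_{A,s}^\dagger b_{A,s}\rangle$ and $\langle b_{A,s}a_{A,s}^\dagger\rangle$ tend to the bin averages of $n(1-2\gamma'\chi)$ and $(n+1)(1-2\gamma'\chi)$. Applying the Cauchy-Schwarz inequality and shrinking the bin, we find $\nu\ge Gn$ and $\nu+1\ge G(n+1)$. These are the familiar amplifier noise limits [27]. Their classical form, $C\ge2k_{\rm B}T\gamma'|\chi|^2$, is the inequality of Ref. [12] for the velocity. Since $d(\nu\|n)$ increases with $\nu$ for $\nu>n$, Eq. (23) yields

$$
\sigma\ge\beta I_m+\int_{G>1}\frac{d\omega}{2\pi}\,d\big(G(n+1)-1\,\big\|\,n\big).\tag{33}
$$

For known friction and temperature, a response measurement alone thus certifies dissipation wherever $\chi'<\gamma'|\chi|^2$.

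Two questions are left open. Our optimal systems use hidden reservoirs, and we have not shown that Eq. (26) is sharp when there is strictly one reservoir. Also, optimality was proved among bounds that depend on $C$ and $\chi$ through the violation (13). We have not determined whether separate knowledge of the two functions allows a larger universal bound.
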